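\documentclass[reqno]{amsart}
\usepackage{amssymb,amsmath}
\usepackage[margin=1.25in]{geometry}
\allowdisplaybreaks
\numberwithin{equation}{section}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{prop}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\ep}{\varepsilon}
\newcommand{\bu}{\mathbf{u}}
\newcommand{\bv}{\mathbf{v}}
\newcommand{\bw}{\mathbf{w}}
\newcommand{\bb}{\mathbf{b}}
\newcommand{\br}{\mathbf{r}}
\newcommand{\bs}{\mathbf{s}}
\newcommand{\be}{\mathbf{e}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\ff}{\mathbf{f}}
\newcommand{\bU}{\mathbf{U}}
\newcommand{\bV}{\mathbf{V}}
\newcommand{\bW}{\mathbf{W}}
\newcommand{\bZ}{\mathbf{Z}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\bphi}{\boldsymbol{\varphi}}
\newcommand{\bPhi}{\boldsymbol{\Phi}}
\newcommand{\cE}{\mathcal{E}}
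\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}

\begin{document}

\title[Stress estimates between close particles]{A short proof of the stress estimates between two close rigid particles in Navier--Stokes flow}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of the pointwise bounds of Li and Zhang for $\nabla\bu$, $\nabla^2\bu$ and $\nabla p$ in a three-dimensional stationary Navier--Stokes flow around two rigid particles at distance $\ep$. The proof uses one explicit auxiliary field and one weighted energy inequality. Two parts of the original statement have to be corrected. The constants must depend on a bound for the boundary data, and the asserted rate $(\ep|\log\ep|)^{-1}$ for the pressure is false. We prove that the optimal rate for the pressure is $(\ep^{3/2}|\log\ep|)^{-1}$.
\end{abstract}

\maketitle

\section{Introduction}

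\subsection{The Fluid--Particle Problem}
Two rigid particles $D_1,D_2$, a small distance $\ep$ apart, are suspended in a fluid of viscosity $\mu>0$ inside a bounded domain $D\subset\mathbb R^3$. The fluid fills $\Omega=D\setminus\overline{D_1\cup D_2}$. We consider pairs $\bu\in H^1(D)\cap C^2(\overline\Omega)$, $p\in C^1(\overline\Omega)$ with
\begin{equation}\label{ns}
\begin{cases}
\mu\Delta\bu=\nabla p+\bu\cdot\nabla\bu,\quad\nabla\cdot\bu=0&\text{in }\Omega,\\
e(\bu)=0&\text{in }D_1\cup D_2,\\
\bu=\bphi&\text{on }\partial D,
\end{cases}
\end{equation}
where $e(\bu)=\frac12(\nabla\bu+\nabla\bu^{T})$. Let $\sigma[\bu,p]=2\mu e(\bu)-p\mathbb I$ be the Cauchy stress and $\bn$ the outer normal of $\Omega$. The fluid exerts no net force or torque on either particle:
\begin{equation}\label{balance}
\int_{\partial D_i}\bs\cdot\sigma[\bu,p]\bn=0\quad\text{for every rigid motion }\bs,\quad i=1,2.
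\end{equation}
Incompressibility requires
\begin{equation}\label{compat}
\int_{\partial D}\bphi\cdot\bn=0.
\end{equation}

\subsection{Background and Earlier Work}
For Stokes flow, the stress between two disks was determined by Ammari, Kang, Kim and Yu \cite{AKKY}. Li and Xu \cite{LX,LX2} treated convex particles in dimensions two and three, building on the method of Bao, Li and Li \cite{BLL2} for the Lam\'e system. Dong, Li, Teng and Zhang \cite{DLTZ} studied higher derivatives in dimension three. The Navier--Stokes problem is the subject of Li and Zhang \cite{LZ}, whose main result, \cite[Theorem 1.1]{LZ}, we revisit here.

The proof in \cite{LZ} splits the solution into thirteen parts and attaches an auxiliary velocity and pressure to twelve of them. The errors are estimated by iterating a Caccioppoli inequality, and the particle velocities are found from the cofactors of a $6\times6$ matrix. The three-dimensional Stokes papers \cite{LX2,DLTZ} rest on the same decomposition.

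Our proof needs no decomposition, iteration or matrix inversion. We subtract a single lubrication profile from the solution and estimate the remainder by testing its equation twice. The convection term is absorbed as a drift, and the force balance then bounds the relative motion of the particles directly. Apart from classical facts about the Stokes system and solenoidal extensions on regular domains, everything is proved below.

Several ingredients are borrowed. The profile comes from lubrication theory \cite{Reynolds,Cox}. Hillairet and Kela\"i \cite{HK} justified it in the energy norm for Stokes flow, using weighted estimates for the Reynolds equation. Our explicit pressure consists of leading terms of the auxiliary pressures in \cite{LX2}, and auxiliary fields with nonzero divergence occur in \cite{DLTZ}. We pass from local energy to pointwise bounds by rescaling, as in \cite{BLL2,LX2}. Testing against a parabolic profile is a familiar step in deriving the Reynolds equation (cf.\ \cite{BC}), and supersolutions are familiar weights from Agmon's method \cite{Agmon}. What appears to be new is their combination in Proposition \ref{weighted}.

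\subsection{Assumptions on the Domain}
The geometry is that of \cite{LZ}. The domains $D$, $D_1^0\subset\{x_3>0\}$ and $D_2^0\subset\{x_3<0\}$ are of class $C^3$. The closures of $D_1^0$ and $D_2^0$ lie in $D$ and meet only at the origin, and their complement in $D$ is connected. We put $D_1=D_1^0+(0',\ep/2)$ and $D_2=D_2^0-(0',\ep/2)$. For $|x'|\le2R$ the facing surfaces are the graphs $x_3=\ep/2+h_1(x')$ and $x_3=-\ep/2-h_2(x')$, where
\begin{equation}\label{geom}
h_i\in C^3,\qquad h_i(x')=\frac\kappa2|x'|^2+O(|x'|^3),\qquad\kappa>0.
\end{equation}
We write $\Omega_t(z')$ for the part of the gap between these graphs where $|x'-z'|<t$, and $\Omega_t=\Omega_t(0')$. Primes denote horizontal components and derivatives, and
\[
\delta(x')=\ep+h_1(x')+h_2(x'),\qquad L=|\log\ep|,\qquad\|\bphi\|=\|\bphi\|_{C^{2,\alpha}(\partial D)},
\]
with $0<\alpha<1$ fixed. Constants may depend on $\mu$, $\alpha$ and the fixed geometry, but never on $\ep$.

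\subsection{Upper Bounds in 3D}

\begin{theorem}[Upper Bounds]\label{main}
There is a constant $M_0>0$ with the following property. Let $\bphi$ satisfy \eqref{compat} and $\|\bphi\|\le M$. If $M>M_0$, assume that $\bphi$ has zero flux through each component of $\partial D$; this is automatic when $\partial D$ is connected. Then there are $C,\ep_0>0$, depending on $M$, such that for $0<\ep<\ep_0$ every solution of \eqref{ns}--\eqref{balance} satisfies the following, after a constant is added to $p$.

(i) For $x\in\Omega_R$,
\[
|\nabla\bu(x)|\le\frac{C(1+|\log\ep||x'|)}{|\log\ep|(\ep+|x'|^2)}\|\bphi\|,\qquad
|p(x)|\le\frac{C(1+|\log\ep||x'|)}{|\log\ep|(\ep+|x'|^2)^{3/2}}\|\bphi\|,
\]
and $|\nabla\bu|+|p|\le C\|\bphi\|$ in $\Omega\setminus\Omega_R$.

(ii) For $x\in\Omega_R$,
\[
|\nabla^2\bu(x)|+|\nabla p(x)|\le\frac{C(1+|\log\ep||x'|)}{|\log\ep|(\ep+|x'|^2)^{2}}\|\bphi\|,
\]
and $|\nabla^2\bu|+|\nabla p|\le C\|\bphi\|$ in $\Omega\setminus\Omega_R$.
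\end{theorem}

\begin{corollary}[Cauchy Stress]
In Theorem \ref{main}, $|p|+|\sigma[\bu,p]|\le C\ep^{-3/2}|\log\ep|^{-1}\|\bphi\|$ in $\Omega$.
\end{corollary}

\begin{remark}\label{rem}
The rates for $\nabla\bu$, $\nabla^2\bu$ and $\nabla p$ are exactly those of \cite[Theorem 1.1]{LZ}. That theorem cannot be proved as printed, and ours differs from it as follows.

(i) It asserts that $\inf_c\|p+c\|_{C^0(\overline\Omega_R)}\le C(\ep|\log\ep|)^{-1}\|\bphi\|$. Theorem \ref{lower} disproves this, even for arbitrarily small data. The argument in \cite[Section 4.4]{LZ} uses the oddness of an auxiliary pressure to bound its mean over a ball centered at $(x',0)$, but there is no such cancellation for $x'\ne0'$. Our rate is the one given for Stokes flow in \cite{LX2,DLTZ}.

(ii) Its constant is independent of $\bphi$, which is impossible for large data. Let $D,D_1,D_2$ be balls centered on the $x_3$-axis, and take $\bu=t(-x_2,x_1,0)$ and $p=t^2|x'|^2/2$. This pair solves \eqref{ns}. It also satisfies \eqref{balance}, since $\int_{D_i}\bs\cdot\nabla p=0$ by symmetry. But $\|\bphi\|$ has order $t$, while $\nabla p$ has order $t^2$.

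(iii) The flux hypothesis is used only to prove $\|\bu\|_{H^1(D)}\le C\|\bphi\|$. If $\partial D$ is disconnected and large fluxes cross its components, such a bound belongs to Leray's flux problem, which we do not address. Our proof still gives Theorem \ref{main} in that case, with $C$ and $\ep_0$ depending also on an upper bound for $\|\bu\|_{H^1(D)}$. Indeed, the required inequality is then trivial for $\|\bphi\|>M_0$.
\end{remark}

\subsection{Sharpness of the Rates}

\begin{theorem}[Lower Bounds]\label{lower}
Suppose that $\partial D$ is smooth. There are arbitrarily small $\bphi\in C^\infty(\partial D)$ satisfying \eqref{compat}, each with a constant $c_0>0$ and a sequence $\ep_j\to0$, such that for $\ep=\ep_j$ the problem \eqref{ns}--\eqref{balance} is solvable and every solution satisfies
\[
\inf_{c\in\mathbb R}\|p+c\|_{C^0(\overline\Omega_R)}\ge\frac{c_0}{\ep^{3/2}|\log\ep|},\qquad
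\|\nabla\bu\|_{L^\infty(\Omega)}\ge\frac{c_0}{\ep|\log\ep|}.
\]
\end{theorem}

Section \ref{s2} states three propositions and deduces Theorem \ref{main} from them. Section \ref{s3} proves the first of these, together with the weighted inequality. The other two are proved in Section \ref{s4}, and Theorem \ref{lower} in Section \ref{s5}.

\section{Strategy and Main Ingredients for Theorem \ref{main}}\label{s2}

Replacing $(\bu,p)$ by $(\bu/\mu,p/\mu^2)$, we take $\mu=1$. We may decrease $R$, because the bounds outside a smaller neck cover the part removed. So we assume that $R$ is small and $\ep\le R^2$. Then, in $\Omega_{2R}$, the width $\delta$ is comparable to $\ep+|x'|^2$ and to $\ep+|x|^2$, and $\ep\le\delta\le CR^2\le1$. On $\Omega_{\delta(z')}(z')$ it differs from $\delta(z')$ by at most a factor of $2$.

\subsection{Reduction to a Linear Problem}

\begin{prop}\label{apriori}
Under the hypotheses of Theorem \ref{main}, $\|\bu\|_{H^1(D)}\le C\|\bphi\|$, and $\bb=\bu$ satisfies
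\begin{equation}\label{drift}
|\bb|+(\ep+|x|^2)|\nabla\bb|\le K(\ep+|x|^2)^{-1/2}\quad\text{in }\Omega,
\end{equation}
where $C$ and $K$ depend on $M$.
\end{prop}

We can therefore study the linear system
\begin{equation}\label{oseen}
\begin{cases}
-\Delta\bu+\bb\cdot\nabla\bu+\nabla p=0,\quad\nabla\cdot\bu=0&\text{in }\Omega,\\
\bu=\br_i\ \text{ on }\partial D_i,\qquad\bu=\bphi\ \text{ on }\partial D,
\end{cases}
\end{equation}
with rigid motions $\br_1,\br_2$ and a drift $\bb$ satisfying \eqref{drift}. The radius $R$ will be fixed in terms of $K$, and constants may depend on $K$. We normalize the solution so that
\begin{equation}\label{norm}
\|\bu\|_{H^1(\Omega\setminus\Omega_{R/4})}+\|\bphi\|\le1.
\end{equation}
By the trace theorem, the coefficients of $\br_1$ and $\br_2$ are then bounded.

\subsection{The Auxiliary Pair}
With $x^\perp=(-x_2,x_1)$, write the relative motion as
\begin{equation}\label{rel}
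\br=\br_1-\br_2=\big(a'-x_3\beta+\gamma x^\perp,\ a_3+\beta\cdot x'\big),\qquad a',\beta\in\mathbb R^2,\quad a_3,\gamma\in\mathbb R.
\end{equation}
The parameters $a',a_3,\beta,\gamma$ describe sliding, squeezing, rolling and twisting. Set
\[
B=|a'|+|\beta|+\frac{|a_3|}{\sqrt\ep},\qquad A(x')=\frac B\delta+\frac1{\sqrt\delta}.
\]
In $\Omega_{2R}$ define
\[
k=\frac{x_3+\ep/2+h_2}{\delta},\qquad G=\frac{\delta^2}2k(1-k),\qquad d=\ep+\kappa|x'|^2.
\]
Thus $k$ increases linearly from $0$ to $1$ across the gap. The function $G$ vanishes on both walls and satisfies
\begin{equation}\label{G}
\partial_3^2G=-1,\qquad\int G\,dx_3=\frac{\delta^3}{12}.
\end{equation}
Our auxiliary pair is
\begin{equation}\label{aux}
P(x')=-\frac1{\kappa d^2}\Big(\frac32a_3+\frac65\beta\cdot x'\Big),\qquad\bv=\br_2+k\br-G\nabla P.
\end{equation}
One checks that $\nabla'\cdot(d^3\nabla'd^{-2})=-8\kappa$ and $\nabla'\cdot(d^3\nabla'(x_jd^{-2}))=-10\kappa x_j$ for $j=1,2$. Hence $P$ solves the Reynolds equation
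\begin{equation}\label{reynolds}
\tfrac1{12}\nabla'\cdot(d^3\nabla'P)=a_3+\beta\cdot x'=\br^{(3)}.
\end{equation}
The remainder is
\[
\bw=\bu-\bv,\qquad q=p-P,
\]
and $\bw$ vanishes on both walls of the gap.

\subsection{The Main Estimates}
Neither of the next two propositions assumes \eqref{balance}. Let $S_\lambda=\{x\in\Omega_R:\lambda/2\le\delta\le2\lambda\}$, and note that $|S_\lambda|\le C\lambda^2$.

\begin{prop}\label{neck}
Assume \eqref{drift}--\eqref{norm}, with $R$ small in terms of $K$. After a constant is added to $p$,
\begin{align}
&\|\bu\|_{C^2(\Omega\setminus\Omega_{R/2})}+\|p\|_{C^1(\Omega\setminus\Omega_{R/2})}\le C,\label{outer}\\
&\int_{S_\lambda}\big(|\nabla\bw|^2+\delta q^2\big)\le C(B^2\lambda+\lambda^2)\quad\text{for }\ep\le\lambda\le1,\label{shell}\\
&|\nabla\bu|+\delta\big(|\nabla^2\bu|+|\nabla p|\big)\le CA\quad\text{in }\Omega_R.\label{point}
\end{align}
\end{prop}

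\begin{prop}\label{force}
Under the same assumptions, let $\cF(\bs)=\int_{\partial D_1}\bs\cdot\sigma[\bu,p]\bn$. Then
\begin{equation}\label{F3}
\cF(\be_3)=\frac{3\pi a_3}{2\kappa^2\ep}+O(BL+1).
\end{equation}
For $\bs=(\zeta-x_3\xi,\ \xi\cdot x')$ with $\zeta,\xi\in\mathbb R^2$ and $|\zeta|+|\xi|\le1$,
\begin{equation}\label{Fs}
\cF(\bs)=L\Big(\frac\pi\kappa a'\cdot\zeta+\frac{3\pi}{5\kappa^3}\beta\cdot\xi\Big)+O(B+1).
\end{equation}
\end{prop}

\subsection{Proof of Theorem \ref{main}}
Put $\bb=\bu$. By Proposition \ref{apriori}, we may assume $\bphi\ne0$ and divide $(\bu,p)$ by $C\|\bphi\|$, keeping $\bb$ fixed, to arrange \eqref{drift}--\eqref{norm}. The bounds outside the neck are \eqref{outer}.

By \eqref{balance}, $\cF=0$. Proposition \ref{force} therefore gives
\[
|a_3|\le C\ep(BL+1),\qquad|a'|+|\beta|\le\frac{C(B+1)}L.
\]
Thus $B\le C(\sqrt\ep L+L^{-1})B+C(\sqrt\ep+L^{-1})$. For small $\ep$ the first term can be absorbed, and
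\begin{equation}\label{small}
B\le\frac CL,\qquad|a_3|\le C\ep.
\end{equation}
Since $\sqrt\delta\le C(L^{-1}+|x'|)$, it follows that
\[
A\le C\Big(\frac1{L\delta}+\frac1{\sqrt\delta}\Big)\le\frac{C(1+L|x'|)}{L\delta}.
\]
Now \eqref{point} gives the bounds for $\nabla\bu$, $\nabla^2\bu$ and $\nabla p$.

To bound $p$, integrate $\nabla p$ vertically from $x$ to the middle surface of the gap, and then radially along that surface to $|x'|=R$. This yields
\[
|p(x)|\le C+CA+C\int_{|x'|}^R\Big(\frac1{L(\ep+t^2)^2}+\frac1{(\ep+t^2)^{3/2}}\Big)dt
\le C\Big(\frac1{L\delta^{3/2}}+\frac1\delta\Big)\le\frac{C(1+L|x'|)}{L\delta^{3/2}}.
\]
The theorem follows. \qed

\section{Local Estimates and Energy Inequalities}\label{s3}

\subsection{Classical Local Estimates}
We use the local $L^q$ and Schauder theory of the Stokes system \cite{ADN}, \cite[Chapter IV]{Galdi} in the following form.

\begin{lemma}\label{local}
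Let $Q$ be a bounded Lipschitz domain, $\Gamma\subset\partial Q$ a possibly empty open portion of class $C^3$, and $Q'\subset Q$ a set at positive distance from $\partial Q\setminus\Gamma$.

(i) If $-\Delta\bU+\nabla\Pi=\ff$ and $\nabla\cdot\bU=g$ in $Q$, and $\bU=0$ on $\Gamma$, then
\[
\|\nabla\Pi\|_{L^2(Q')}\le C\big(\|\bU\|_{H^1(Q)}+\|\ff\|_{L^2(Q)}+\|g\|_{H^1(Q)}\big).
\]

(ii) If $-\Delta\bU+\bb\cdot\nabla\bU+\nabla\Pi=0$ and $\nabla\cdot\bU=0$ in $Q$, then
\[
\|\bU\|_{C^{2,\alpha}(Q')}+\|\nabla\Pi\|_{C^{0,\alpha}(Q')}\le C\big(\|\bU\|_{H^1(Q)}+\|\bU\|_{C^{2,\alpha}(\Gamma)}\big),
\]
where $C$ depends on a bound for $\|\bb\|_{C^1(Q)}$. If $\bb=\bU$, the same holds with $C$ depending instead on a bound for the two norms on the right.
\end{lemma}

The pressure term usually present on the right is removed by Ne\v cas' inequality $\inf_c\|\Pi-c\|_{L^2}\le C\|\nabla\Pi\|_{H^{-1}}$. Part (ii) follows from the Stokes estimates by the usual bootstrap, which for $\bb=\bU$ starts from $\bU\cdot\nabla\bU\in L^{3/2}$.

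We apply the lemma at unit scale away from the origin, and to $\Omega_\delta(z')$ and $\Omega_{\delta/2}(z')$, $\delta=\delta(z')$, after the substitution $x=z+\delta y$. The rescaled domains have height and width comparable to $1$ and uniformly $C^3$ walls. The constants are therefore uniform in $z$ and $\ep$.

\subsection{The Total Energy}

\begin{proof}[Proof of Proposition \ref{apriori}]
There is a solenoidal extension $\bPhi$ of $\bphi$ to $D$, vanishing on the particles, with
\[
\|\bPhi\|_{H^1(D)}\le C\|\bphi\|,\qquad\Big|\int_D(\bW\cdot\nabla\bPhi)\cdot\bW\Big|\le\frac12\int_D|\nabla\bW|^2
\]
for all solenoidal $\bW\in H^1_0(D)$. If all fluxes vanish, this is the Leray--Hopf extension, supported in a collar of $\partial D$ that depends only on $M$ and the geometry \cite[Section IX.4]{Galdi}. If $M\le M_0$ with $M_0$ small, then by the Sobolev inequality we may use any bounded linear solenoidal extension that vanishes on a fixed neighborhood of the particles.

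Test \eqref{ns} with $\bW=\bu-\bPhi$. The boundary terms vanish by \eqref{balance}. In the particles $\bW=\bu$ and $\nabla\bu$ is skew, so $(\bu\cdot\nabla\bu)\cdot\bW=0$ there, and all integrals may be taken over $D$. Since $2\int_De(\bu):e(\bW)=\int_D\nabla\bu:\nabla\bW$ and $\int_D(\bu\cdot\nabla\bW)\cdot\bW=0$, we get
\[
\int_D|\nabla\bW|^2=-\int_D\nabla\bPhi:\nabla\bW-\int_D\big((\bW+\bPhi)\cdot\nabla\bPhi\big)\cdot\bW.
\]
Hence $\|\bu\|_{H^1(D)}\le C\|\bphi\|$.

Away from the origin, \eqref{drift} now follows from Lemma \ref{local}(ii). For $z\in\Omega_R$ and $\delta=\delta(z')$, the field $\bU(y)=\delta\bu(z+\delta y)$ solves the Navier--Stokes equations. Its gradient is $O(\sqrt\delta)$ in $L^2$, and its wall values are $O(\delta)$ in $C^{2,\alpha}$. The lemma gives $|\bU(0)|+|\nabla\bU(0)|\le C\sqrt\delta$, which is \eqref{drift} at $z$.
\end{proof}

\begin{remark}\label{exist}
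Let $\cH$ be the Hilbert space of solenoidal fields in $H^1_0(D)$ that are rigid on each particle. The energy bound above also holds for Galerkin approximations in $\bPhi+\cH$. The standard compactness argument and local regularity then produce a solution of \eqref{ns}--\eqref{balance}.
\end{remark}

\subsection{A Weighted Energy Inequality}
In this subsection $C$ is independent of $R$ and $\lambda$, while $C_R$ may depend on $R$. A bar denotes the vertical mean across the gap. For $0<\lambda\le1$ let
\[
m=\delta^{-1/2}(\delta+\lambda)^{-2}.
\]
For small $R$ this weight satisfies
\begin{equation}\label{m}
|\nabla^jm|\le C\delta^{-j/2}m\quad(j=1,2),\qquad-\nabla'\cdot(\delta^3\nabla'm)\ge\frac\kappa2\delta^2m.
\end{equation}
The first bound follows from $|\nabla\delta|\le C\sqrt\delta$. For the second, write $-\delta^3\nabla'm=\theta\nabla'\delta$, where
\[
\theta=\omega\delta^2m,\qquad\omega=\frac12+\frac{2\delta}{\delta+\lambda}\in\Big[\frac12,\frac52\Big].
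\]
Since $\omega$ increases with $\delta$, we have $d\log\theta/d\log\delta\ge2-\omega\ge-\frac12$. By \eqref{geom}, $\Delta'\delta\ge\frac72\kappa$ and $|\nabla'\delta|^2\le5\kappa\delta$ for small $R$. Therefore
\[
\nabla'\cdot(\theta\nabla'\delta)\ge\theta\Big(\Delta'\delta-\frac{|\nabla'\delta|^2}{2\delta}\Big)\ge\kappa\theta\ge\frac\kappa2\delta^2m.
\]

\begin{prop}\label{weighted}
Let $\bw\in C^2(\overline\Omega_{2R})$ vanish on both walls, let $q\in C^1(\overline\Omega_{2R})$, and put
\[
\ff=-\Delta\bw+\nabla q,\qquad g=\nabla\cdot\bw,\qquad H=\delta|\ff|+|g|+\delta|\nabla g|+\delta^{-1/2}|\bar g|.
\]
Suppose that $\|\bw\|_{C^2}+\|q\|_{C^1}\le\Lambda$ on $\Omega_{2R}\setminus\Omega_{R/2}$. If $R$ is small, then
\[
\int_{\Omega_R}m\big(|\nabla\bw|^2+\delta q^2\big)\le C\int_{\Omega_R}mH^2+C_R\Lambda^2.
\]
\end{prop}

\begin{proof}
Unmarked integrals are over $\Omega_R$. Put $I=\int m|\nabla\bw|^2$, $J=\int m\delta q^2$, and
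\[
X=|\nabla\bw|+\delta^{-1}|\bw|+\sqrt\delta|q|+\delta|\nabla q|+|q-\bar q|+H.
\]
For $|z'|<R$ and $\delta=\delta(z')$, Lemma \ref{local}(i) gives
\[
\int_{\Omega_{\delta/2}(z')}\delta^2|\nabla q|^2\le C\int_{\Omega_\delta(z')}\big(|\nabla\bw|^2+H^2\big).
\]
Multiply by $m(z')\delta(z')^{-2}$ and integrate in $z'$. Together with Poincar\'e's inequality on vertical segments, applied to $\bw$ and $q-\bar q$, this shows that
\begin{equation}\label{X}
\int mX^2\le C\Big(I+J+\int mH^2\Big)+C_R\Lambda^2.
\end{equation}
We write $\cE$ for any quantity with
\[
|\cE|\le C\int m\big(\sqrt\delta X^2+HX\big)+C_R\Lambda^2.
\]
All boundary terms on $|x'|=R$ are of this type.

\emph{First test field: $m\bw$.} Integration by parts gives
\[
I+\int(\nabla m\cdot\nabla\bw)\cdot\bw-\int q\,\bw\cdot\nabla m=\int m\,\ff\cdot\bw+\int mqg+\cE.
\]
We have $|\nabla m||\nabla\bw||\bw|\le Cm\sqrt\delta X^2$ and $|\ff||\bw|\le HX$. Also
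\[
\int mqg=\int m(q-\bar q)g+\int mq\bar g,
\]
and both integrands on the right are bounded by $mHX$. Hence
\begin{equation}\label{first}
I-\int q\,\bw\cdot\nabla m=\cE.
\end{equation}

\emph{Second test field: $\bZ=qG\nabla m$.} This field is horizontal and vanishes on the walls, so
\begin{equation}\label{Z}
\int\nabla\bw:\nabla\bZ+\int\nabla q\cdot\bZ=\int\ff\cdot\bZ+\cE.
\end{equation}
We use \eqref{m} and the bounds $|G|\le\delta^2$, $|\partial_3G|\le\delta$, $|\nabla'G|\le C\delta^{3/2}$. They give $|\ff||\bZ|\le CmHX$, and
\[
|\nabla'\bZ|+|\partial_3\bZ-q\,\partial_3G\,\nabla m|\le Cm\sqrt\delta X.
\]
Integrating by parts in $x_3$ and using $\partial_3^2G=-1$, we find
\[
\int\nabla\bw:\nabla\bZ=\int q\,\partial_3G\,\partial_3\bw\cdot\nabla m+\cE=\int q\,\bw\cdot\nabla m+\cE,
\]
because $|\partial_3q\,\partial_3G\,\bw\cdot\nabla m|\le Cm\sqrt\delta X^2$.

For the pressure term in \eqref{Z}, note that $|\nabla'\cdot(G\nabla'm)|\le C\delta m$ and $|q^2-\bar q^2|\le3\delta^{-1/2}X^2$. Thus, by \eqref{G} and \eqref{m},
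\begin{align*}
\int\nabla q\cdot\bZ&=-\frac12\int q^2\,\nabla'\cdot(G\nabla'm)+\cE=-\frac12\int\bar q^2\,\nabla'\cdot(G\nabla'm)+\cE\\
&=-\frac1{24}\int_{|x'|<R}\bar q^2\,\nabla'\cdot(\delta^3\nabla'm)\,dx'+\cE
\ge\frac\kappa{48}\int m\delta\bar q^2+\cE=\frac\kappa{48}J+\cE.
\end{align*}
So \eqref{Z} becomes
\begin{equation}\label{second}
\int q\,\bw\cdot\nabla m+\frac\kappa{48}J\le\cE.
\end{equation}

Adding \eqref{first} and \eqref{second} cancels the mixed term and leaves $I+\frac\kappa{48}J\le\cE$. Since $\sqrt\delta\le CR$, Young's inequality and \eqref{X} finish the proof for small $R$.
\end{proof}

\section{Proofs of the Main Estimates}\label{s4}

\subsection{The Error Made by the Auxiliary Pair}

\begin{lemma}\label{residual}
For the pair \eqref{aux}, the following bounds hold in $\Omega_{2R}$:
\begin{gather}
|\nabla\bv|+\delta^{-1/2}|\nabla'\bv|+|\Delta\bv-\nabla P|\le CA,\label{res1}\\
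|g|+\delta|\nabla g|+\delta^{-1/2}|\bar g|\le C\sqrt\delta A,\qquad\text{where }g=-\nabla\cdot\bv.\label{res2}
\end{gather}
\end{lemma}

\begin{proof}
From \eqref{geom}, \eqref{rel} and $|a_3|\le B\sqrt\delta$, we have, for $j+l\le2$ and $i\le3$,
\begin{gather*}
|\partial_3^l\nabla'^jk|+\delta^{-2}|\partial_3^l\nabla'^jG|\le C\delta^{-l-j/2},\qquad|\nabla^iP|\le CB\delta^{-(3+i)/2},\\
|\br|\le C\delta A,\qquad|\br^{(3)}|\le CB\sqrt\delta,\qquad|\partial_3\br|\le B,\qquad|\nabla\br|+|\nabla\br_2|\le C\le C\sqrt\delta A.
\end{gather*}
Since $\partial_3k=1/\delta$ and $\partial_3^2G=-1$,
\[
\Delta\bv-\nabla P=\br\Delta'k+2\nabla k\cdot\nabla\br-\Delta'(G\nabla P),\qquad
g=-\br'\cdot\nabla'k-\frac{\br^{(3)}}\delta+\nabla'\cdot(G\nabla'P).
\]
The product rule now gives all the bounds except the one for $\bar g$.

By \eqref{geom}, $\int\nabla'k\,dx_3=\frac12\nabla'(h_2-h_1)=O(\delta)$. Also $x_3=O(\delta)$ in the gap. Hence every rigid motion of the form \eqref{rel} satisfies
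\begin{equation}\label{flux}
\int\br\cdot\nabla k\,dx_3=\br^{(3)}+O\big((|a'|+|\beta|)\delta+|\gamma|\delta^{3/2}\big).
\end{equation}
Combining this with \eqref{G} and \eqref{reynolds}, we obtain
\[
\delta\bar g=\tfrac1{12}\nabla'\cdot\big((\delta^3-d^3)\nabla'P\big)+O(\delta^2A).
\]
Finally, $|\delta^3-d^3|\le C\delta^{7/2}$ and $|\nabla(\delta^3-d^3)|\le C\delta^3$. The first term on the right is therefore $O(B\delta)=O(\delta^2A)$, so $|\bar g|\le C\delta A$.
\end{proof}

\subsection{Proof of Proposition \ref{neck}}
Lemma \ref{local}(ii) gives \eqref{outer}, once $p$ is normalized to vanish at a point of the connected set $\Omega\setminus\Omega_{R/2}$. The coefficients of $\br_1,\br_2$ are bounded, so Proposition \ref{weighted} applies to $(\bw,q)$ with $\Lambda\le C$. Here $\ff=\Delta\bv-\nabla P-\bb\cdot\nabla\bu$. By Lemma \ref{residual} and \eqref{drift},
\[
H\le C\sqrt\delta A+C_1K\sqrt\delta|\nabla\bw|,
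\]
where $C_1$ does not depend on $R$. Fix $R$ so small that the last term is absorbed by the left side in Proposition \ref{weighted}. Using $t=\ep+\kappa|x'|^2$ as the radial variable, we get
\begin{align*}
\int_{\Omega_R}m\big(|\nabla\bw|^2+\delta q^2\big)&\le C\int_{|x'|<R}m\,(B^2+\delta)\,dx'+C\\
&\le C\int_0^\infty\frac{B^2+t}{\sqrt t\,(t+\lambda)^2}\,dt+C\le C\big(B^2\lambda^{-3/2}+\lambda^{-1/2}\big).
\end{align*}
On $S_\lambda$ the weight is comparable to $\lambda^{-5/2}$. This proves \eqref{shell}.

Next let $z\in\Omega_R$ and $\delta=\delta(z')$, and let $\mathbf c$ be the mean of $\bu$ over $\Omega_\delta(z')$. The field $\bU(y)=\delta^{-1}(\bu(z+\delta y)-\mathbf c)$ solves the system of Lemma \ref{local}(ii) with drift $\delta\bb(z+\delta y)$. This drift is bounded in $C^1$ by \eqref{drift}. The wall values of $\bU$ are restrictions of affine maps with bounded gradient. By the trace and Poincar\'e inequalities, their $C^{2,\alpha}$ norms are at most $C(\|\nabla\bU\|_{L^2}+1)$. Consequently
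\begin{equation}\label{loc}
|\nabla\bu(z)|+\delta\big(|\nabla^2\bu(z)|+|\nabla p(z)|\big)\le C\Big(\delta^{-3}\int_{\Omega_\delta(z')}|\nabla\bu|^2\Big)^{1/2}+C.
\end{equation}
If $z\in\Omega_{R/2}$, then $\Omega_\delta(z')\subset S_\delta$. By \eqref{res1} and \eqref{shell},
\[
\delta^{-3}\int_{\Omega_\delta(z')}|\nabla\bu|^2\le CA^2+C\delta^{-3}(B^2\delta+\delta^2)\le CA^2.
\]
This proves \eqref{point} in $\Omega_{R/2}$. In the rest of $\Omega_R$ it follows from \eqref{outer}. \qed

\subsection{Proof of Proposition \ref{force}}
The sets $S_\lambda$ with $\lambda=2^j\ep\le1$ cover $\Omega_R$, and there are at most $CL$ of them. Apply the Cauchy--Schwarz inequality and \eqref{shell} on each, and sum. The result is
\begin{equation}\label{sums}
\int_{\Omega_R}\frac{|\nabla\bw|+\sqrt\delta|q|}{\delta}\le C(B+1),\qquad\int_{\Omega_R}\frac{|q|}\delta\le C(BL+1).
\end{equation}
Direct integration gives
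\begin{equation}\label{ints}
\int_{\Omega_R}\frac A{\sqrt\delta}\le C(B+1),\qquad\int_{\Omega_R}\frac A\delta\le C(BL+1).
\end{equation}

Extend $k$ to $\Omega$ so that $k=1$ on $\partial D_1$, $k=0$ on $\partial D_2\cup\partial D$, and $|k|+|\nabla k|\le C$ outside $\Omega_R$. Test \eqref{oseen} with $k\bs$, where $\bs$ is one of the rigid motions in the proposition. We have $\sigma:\nabla\bs=0$, and $|\bb\cdot\nabla\bu|\le CA/\sqrt\delta$ in $\Omega_R$. So \eqref{outer} and \eqref{ints} give
\begin{equation}\label{Fid}
\cF(\bs)=\int_{\Omega_R}\big(2\bs\cdot e(\bu)\nabla k-q\,\bs\cdot\nabla k-P\,\bs\cdot\nabla k\big)+O(B+1).
\end{equation}

For $\bs=\be_3$, the first two terms are bounded by $C(A+|q|)/\delta$ and contribute $O(BL+1)$. The odd part of $P$ integrates to zero, so the third term contributes
\[
-\int_{|x'|<R}P\,dx'=\frac{3a_3}{2\kappa}\int_{|x'|<R}\frac{dx'}{d^2}=\frac{3\pi a_3}{2\kappa^2\ep}+O(1).
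\]
This proves \eqref{F3}.

Now let $\bs=(\zeta-x_3\xi,\ \xi\cdot x')$. Then $\bs'=\zeta+O(\delta)$, $\bs^{(3)}=O(\sqrt\delta)$ and $|\bs\cdot\nabla k|\le C/\sqrt\delta$. By \eqref{sums}, the term with $q$ contributes $O(B+1)$, and so does the part $e(\bw)$ of $e(\bu)$. By \eqref{res1},
\[
2\bs\cdot e(\bv)\nabla k=\frac{\zeta\cdot\partial_3\bv'}\delta+O\Big(\frac A{\sqrt\delta}\Big).
\]
The wall values of $\bv$ give $\int\partial_3\bv'\,dx_3=a'+O(\sqrt\delta)$. Hence the viscous term in \eqref{Fid} equals
\[
a'\cdot\zeta\int_{|x'|<R}\frac{dx'}\delta+O(B+1)=\frac{\pi L}\kappa a'\cdot\zeta+O(B+1).
\]
Finally, \eqref{flux} applied to $\bs$ gives $\int\bs\cdot\nabla k\,dx_3=\xi\cdot x'+O(\delta)$, and $\delta|P|\le CB/\sqrt\delta$. This time the even part of $P$ drops out, and
\[
-\int_{\Omega_R}P\,\bs\cdot\nabla k=\frac{3\,\beta\cdot\xi}{5\kappa}\int_{|x'|<R}\frac{|x'|^2}{d^2}\,dx'+O(B)=\frac{3\pi L}{5\kappa^3}\beta\cdot\xi+O(B+1).
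\]
This proves \eqref{Fs}. \qed

\section{Proof of Theorem \ref{lower}: Lower Bounds}\label{s5}

We use Lorentz reciprocity to find data that make the particles roll on each other. Fix $K$ and $R$ as in the proof of Theorem \ref{main} with $M=M_0$. For a rigid motion $\bs$ put $\ell(\bs)=\partial_1\bs^{(3)}$, so that $\ell(\br)=\beta_1$ in \eqref{rel}.

\medskip
\noindent\emph{Step 1: a dual Stokes flow.} Let $\cH$ be as in Remark \ref{exist}. For $\bW\in\cH$, denote its restrictions to the particles by $\bs_1,\bs_2$. Every pair of rigid motions occurs in this way, because $\ep>0$. By the Riesz theorem and scaling, there are $\bV\in\cH$ and $\tau>0$ with
\[
2\int_De(\bV):e(\bW)=\tau\,\ell(\bs_1-\bs_2)\quad\text{for all }\bW\in\cH,\qquad\|\bV\|_{H^1(\Omega\setminus\Omega_{R/4})}=1.
\]
With a suitable pressure $\Pi$, the field $\bV$ solves \eqref{oseen} with $\bb=0$ and $\bphi=0$. Moreover,
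\begin{equation}\label{dual}
\sum_{i=1}^2\int_{\partial D_i}\bs_i\cdot\sigma[\bV,\Pi]\bn=\tau\,\ell(\bs_1-\bs_2)\quad\text{for all rigid }\bs_1,\bs_2.
\end{equation}
Apply Propositions \ref{neck} and \ref{force} to $\bV$, for which $\cF=\tau\ell$. Since $\cF(\be_3)=0$ and $a',\beta$ are bounded, \eqref{F3} gives $B\le C+C\sqrt\ep LB$. Thus $B\le C$ for small $\ep$. Then \eqref{Fs} with $\zeta=0$ and $\xi=(1,0)$ bounds $\tau$, while \eqref{point} gives $|\nabla\bV|\le C/\delta$ in $\Omega_R$. We conclude that
\begin{equation}\label{tau}
\tau\le CL,\qquad\|\bV\|_{L^\infty(\Omega)}\le C.
\end{equation}

\medskip
\noindent\emph{Step 2: the boundary data.} Shift $\Pi$ by a bounded constant so that the traction $\bT=\sigma[\bV,\Pi]\bn$ on $\partial D$ satisfies $\int_{\partial D}\bT\cdot\bn=0$. By Proposition \ref{neck}, $(\bV,\Pi)$ is bounded in $C^2\times C^1$ on $\Omega\setminus\Omega_{R/4}$. Let $O$ be the interior of this set for $\ep=0$; it is connected. Along a sequence $\ep_j\to0$, the pair converges to a Stokes flow $(\bV_0,\Pi_0)$ in $O$ with $\|\bV_0\|_{H^1(O)}=1$ and $\bV_0=0$ on $\partial D$. The tractions converge uniformly to its traction $\bT_0$, which is smooth because $\partial D$ is.

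We claim that $\bT_0\ne0$. Otherwise $(\bV_0,\Pi_0)$, extended by zero across $\partial D$, would still be a weak solution of the Stokes system. Such solutions are real analytic, so $\bV_0$ would vanish in $O$, a contradiction.

Take $\bphi=t\bT_0$ with $t>0$ small. It satisfies \eqref{compat}, and a solution exists by Remark \ref{exist}. Let $(\bu,p)$ be any solution, and from now on let $a_3,\beta,B,q$ refer to it. Test the equation for $\bV$ with $\bu$, and the equation for $\bu$ with $\bV$. By \eqref{balance} and \eqref{dual},
\[
t\int_{\partial D}\bT_0\cdot\bT+\tau\beta_1=2\int_\Omega e(\bu):e(\bV)=-\int_\Omega(\bu\cdot\nabla\bu)\cdot\bV=O(t^2).
\]
The last bound follows from \eqref{tau} and Proposition \ref{apriori}, and is uniform in $\ep$. Fix $t$ small. For all large $j$ we then have $\tau|\beta_1|\ge c>0$, and hence
\begin{equation}\label{roll}
|\beta|\ge c/L.
\end{equation}

\medskip
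\noindent\emph{Step 3: the pressure.} Let $\rho=\sqrt{\ep/(2\kappa)}$, and consider
\[
E_\pm=\{x\in\Omega_\rho:\ \pm\beta\cdot x'\ge|\beta|\rho/2\}.
\]
Both sets lie in $S_\ep$ and have volume comparable to $\ep^2$. By \eqref{shell} and \eqref{small}, the means of $|q|$ and of $|a_3|/d^2$ over them are $O(1/\ep)$. Now compare the means of $p=P+q$ over $E_-$ and $E_+$. By \eqref{aux} and \eqref{roll},
\[
\operatorname*{osc}_{\Omega_R}p\ge\frac{c|\beta|}{\ep^{3/2}}-\frac C\ep\ge\frac{c'}{\ep^{3/2}L}
\]
for large $j$. This is the first assertion.

Finally, \eqref{loc} gives $|\nabla p|\le C(\|\nabla\bu\|_{L^\infty(\Omega)}+1)/\delta$ in $\Omega_R$. Integrating as in the proof of Theorem \ref{main}, we obtain
\[
\operatorname*{osc}_{\Omega_R}p\le C\ep^{-1/2}\big(\|\nabla\bu\|_{L^\infty(\Omega)}+1\big),
\]
and the second assertion follows from the first. \qed

\end{document}
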